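# Euclidean domains of every order type in two variables and in the algebraic numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conidis, Nielsen and Tombs realized every ordinal $\omega^\alpha$ as a Euclidean order type, using infinitely many variables. We show that two variables suffice over any field, subject only to the necessary cardinality bound. The minimal norm can also be prescribed on a free monoid of primes, subject only to positivity and Lenstra's inequality. We determine the possible order types for every finitely generated fraction field; in particular, every countable $\omega^\alpha$ occurs for a localization of $\mathbb Z[x]$. Finally, every countable $\omega^\alpha$ occurs for a ring of algebraic numbers.

## 1. Introduction

A *Euclidean norm* on a domain $R$ is a map $\varphi:R\setminus\{0\}\to\mathrm{Ord}$ such that, whenever $d\ne0$ and $d\nmid a$, some $r\in a+dR$ has $\varphi(r)<\varphi(d)$. A domain with such a norm is *Euclidean*. It then has a pointwise least norm $\tau=\tau_R$, whose image is an ordinal $\rho(R)$, the *order type* of $R$ (Motzkin [M], Samuel [S], Clark [C]).

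### Previous results

Lenstra [L, Prop. 3.4] proved that

$$\tau(ab)\ge\tau(a)\oplus\tau(b),\tag{1}$$

where $\oplus$ is the Hessenberg sum. Samuel [S, Prop. 15] proved that $\rho(R)\le\omega$ if $R/aR$ is finite for all $a\neq0$. Hiblot [H] and Nagata [N] gave examples of order type $\omega^2$.

The best previous result on order types that I know is due to Conidis, Nielsen and Tombs [CNT]: *the order types of Euclidean domains are exactly the ordinals $\omega^\alpha$.* Their examples are localizations of polynomial rings in infinitely many variables, with a new variable for each required division.

In characteristic zero they also obtained a prime $z$ with $\tau(z^n)=n^n$, and hence a ring with no multiplicative integer-valued norm. Dastrup and Nielsen [DN] later excluded multiplicative norms into any compatibly well-ordered monoid. Their example has order type $\omega$, and we do not pursue that separate question.

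### New results

**Theorem A.** *Let $k$ be any field, let $\kappa=\max(|k|,\aleph_0)$, and let $1\le\alpha<\kappa^+$. Let $M$ be a free commutative monoid on at most $\kappa$ generators, and let $f:M\to\omega^\alpha$ satisfy*

$$f(mm')\ge f(m)\oplus f(m'),\qquad f(m)>0\ \text{ for }m\ne1.$$

*Then some localization $R$ of $k[x,y]$ is Euclidean with $\rho(R)=\omega^\alpha$. Moreover, $R$ can be chosen with a monoid homomorphism $\iota:M\to R\setminus\{0\}$ that sends the generators to pairwise nonassociated primes and satisfies $\tau_R\circ\iota=f$.*

This is sharp in three respects.

- One variable does not suffice, because localizations of $k[x]$ have order type at most $\omega$ [S, Prop. 7].
- The bound on $\alpha$ is necessary, because $\tau$ maps onto $\rho(R)$.
- The conditions on $f$ are necessary, by (1) and because $\tau$ vanishes only on units.

Thus Theorem A contains a converse to Lenstra's inequality. For example, for any $2\le\beta<\kappa^+$ there can be a prime $p$ with $\tau(p)=1$ and $\tau(p^2)=\beta$. To see this, let $f(m^n)$ be the Hessenberg sum of $\lfloor n/2\rfloor$ copies of $\beta$, plus $1$ if $n$ is odd.

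**Theorem B.** *Let $D_0$ be a domain that is finitely generated as a ring. The set of order types of its Euclidean localizations is*

$$
\begin{cases}
\{1\}&\text{if }\dim D_0=0,\\
\{1,\omega\}&\text{if }\dim D_0=1,\\
\{\omega^\alpha:\alpha<\omega_1\}&\text{if }\dim D_0\ge2.
\end{cases}
$$

*This is also the set of order types of all Euclidean domains with the same fraction field as $D_0$.*

**Theorem C.** *For every countable ordinal $\alpha$, some localization of the ring of integers of an algebraic extension of $\mathbb Q$ is Euclidean of order type $\omega^\alpha$. The same holds with $\mathbb Z\subset\mathbb Q$ replaced by $k_0[t]\subset k_0(t)$, for any finite field $k_0$.*

**Corollary D.** *Let $\Omega$ be an algebraically closed field that is not algebraic over a finite field. Then $\Omega$ has a Euclidean subring of order type $\omega^\alpha$ if and only if $|\alpha|\le|\Omega|$.*

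To my knowledge, no example of order type greater than $\omega^2$ was previously known with finite transcendence degree over its prime field.

From [CNT] we take the idea of weighting primes, adding weights with $\oplus$, and inverting the primes of weight zero. Their lower bound for $\tau$ tracks the variables occurring in an element. Ours uses characters of residue rings that vanish on all primes of small weight.

## 2. Recognizing the minimal norm

Fix $\lambda=\omega^\alpha$ with $\alpha\ge1$. It is a limit ordinal closed under $\oplus$. Fix $M$ and $f$ as in Theorem A; for Theorems B and C take $M=\{1\}$. Note that $f(1)=0$. In a UFD, *coprime* means having no common prime factor.

A *weighted set* in a UFD is a set $P$ of pairwise nonassociated prime elements, each with a weight $\varphi(p)<\lambda$. Some members may carry *labels*, which are distinct generators of $M$. A prime with label $m$ must have weight $f(m)$. We identify products of labelled primes with elements of $M$, and write $\langle P\rangle$ for the monoid generated by $P$.

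For a unit $u$, a product $m$ of labelled primes, and unlabelled $p_1,\dots,p_n\in P$, put

$$\varphi(ump_1\cdots p_n)=f(m)\oplus\varphi(p_1)\oplus\dots\oplus\varphi(p_n)<\lambda .$$

Then $\varphi(ab)\ge\varphi(a)\oplus\varphi(b)$, with equality if $b$ has no labelled factor.

A *block* is either an unlabelled member of $P$ or a nonempty product of labelled members, with repetitions allowed. In particular, every member of $P$ is a block.

For a nonzero nonunit $e$ of a UFD $R$, let $R_{(e)}$ be the localization at all elements coprime to $e$. Put

$$G_e=(R_{(e)}/eR_{(e)})^\times .$$

This group is generated by the images of the elements of $R$ coprime to $e$.

**Lemma 1.** *Let $P$ be a weighted set that represents all primes of a UFD $R$ and has positive weights. Assume:*

**(U)** *For all coprime $a,d\in\langle P\rangle$ with $d\ne1$, some $r\in a+dR$ has no labelled prime factor and satisfies $\varphi(r)<\varphi(d)$.*

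**(L)** *For each block $e$ and each $0<\beta<\varphi(e)$, there is a nonzero homomorphism from $G_e$ to an abelian group that vanishes on $R^\times$ and on all $q\in P$ with $q\nmid e$ and $\varphi(q)<\beta$.*

*Then $R$ is Euclidean and $\tau=\varphi$. If every $0<\beta<\lambda$ occurs as a weight, then $\rho(R)=\lambda$.*

*Proof.* Let $d\ne0$ and $d\nmid a$. Write $a=ga'$ and $d=gd'$ with $a',d'$ coprime. After adjusting by units, (U) gives $r\in a'+d'R$ with no labelled factor and $\varphi(r)<\varphi(d')$. Then $gr\in a+dR$ and

$$\varphi(gr)=\varphi(g)\oplus\varphi(r)<\varphi(g)\oplus\varphi(d')\le\varphi(d).$$

So $\varphi$ is a Euclidean norm, and $\tau\le\varphi$.

By (1), it suffices to prove $\tau=\varphi$ on blocks. Suppose this fails. Among blocks with $\tau(e)<\varphi(e)$, choose one with $\beta=\tau(e)$ least. Since $e$ is not a unit, $\beta>0$.

Take $\chi$ as in (L), and take $a\in R$ coprime to $e$ with $\chi(a)\ne0$. Some $r\in a+eR$ has $\tau(r)<\beta$. Since $\chi(r)=\chi(a)\neq0$, some prime factor $q\in P$ of $r$ has $\varphi(q)\ge\beta$. Now

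$$\tau(q)\le\tau(r)<\beta\le\varphi(q),$$

which contradicts the choice of $e$. The last assertion follows at once. ∎

## 3. A construction inside a fixed UFD

Fix a UFD $D$ and a prime field $\mathbb F$. When $D=k[x,y]$, take $\mathbb F$ to be the prime field of $k$. For Theorem B, any choice will do.

Let $V_e=G_e\otimes_{\mathbb Z}\mathbb F$, and write $[b]$ for the image of $b$ in $V_e$. For a weighted set $P$, let $W_e(P)\subseteq V_e$ be the span of the images of $D^\times$ and of the members of $P$ not dividing $e$. If $e'$ is a nonunit divisor of $e$, the natural map $V_e\to V_{e'}$ sends $W_e(P)$ into $W_{e'}(P)$.

**Definition.** Let $a,d\in\langle P\rangle$ be coprime. A prime element $r\in D$ is *generic for $(P,a,d)$* if:

- $r\equiv a\pmod d$;
- $r$ is not associated to a member of $P$;
- $[r]\notin W_e(P)$ for every block $e$ that does not divide $d$.

Let $j_p$ be the exponent of $p$ in $d$. A block not dividing $d$ is divisible by some $p^{j_p+1}$. So the third condition follows from

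$$[r]\notin W_{p^{j_p+1}}(P)\qquad\text{for all }p\in P.\tag{2}$$

If $M$ is trivial, all blocks are primes, and (2) is needed only when $j_p=0$.

A *state* is a weighted set $P$ together with linear forms

$$\chi_{e,\beta}:W_e(P)\to\mathbb F\qquad(e\text{ a block},\ 0<\beta<\varphi(e)),$$

possibly zero, satisfying two conditions:

**(S1)** $\chi_{e,\beta}$ vanishes on $D^\times$ and on every $q\in P$ with $q\nmid e$ and $\varphi(q)<\beta$.

**(S2)** For each $e$ and $v\in W_e(P)$, only finitely many $\beta$ have $\chi_{e,\beta}(v)\ne0$.

An *extension* of a state enlarges $P$, leaves the weights and labelling of old primes unchanged, and extends the old forms. The union of a chain of states is a state. In the operations below, new blocks always receive zero forms.

A state has *level at most $\gamma$* if all its primes have weight at most $\gamma$. In that case (S1) gives

$$\chi_{e,\beta}=0\qquad\text{for all }\beta>\gamma.\tag{3}$$

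**Absorption.** To a state of level at most $\gamma<\lambda$ we may add any set of new, pairwise nonassociated primes, unlabelled and of weight $\gamma$. Call the enlarged set $P'$. For each old block $e$, choose a linear projection $W_e(P')\to W_e(P)$ and compose all the $\chi_{e,\beta}$ with it. This preserves (S2), and it preserves (S1) by (3).

**Tasks.** Each of the following tasks is performed by adding one generic prime $r$. Section 4 supplies these primes.

**(T1)** *Given $0<\beta<\lambda$, add an unlabelled prime of weight $\beta$.*

**(T2)** *Given an unused generator $m$ of $M$, add a prime labelled $m$.*

For both, take $r$ generic for $(P,1,1)$. Since $[r]\notin W_e(P)$ for every old block $e$, we can extend all old forms by the value $0$ at $r$.

**(T3)** *Given a block $e$ and $0<\beta<\varphi(e)$, make $\chi_{e,\beta}$ nonzero.*

Take $r$ generic for $(P,1,1)$, unlabelled and of weight $\beta$. Set $\chi_{e,\beta}(r)=1$, and give every other old form the value $0$ at $r$.

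**(T4)** *Given coprime $a,d\in\langle P\rangle$ with $\varphi(d)>0$, add an unlabelled prime $r\equiv a\pmod d$ with $\varphi(r)<\varphi(d)$.*

Take $r$ generic for $(P,a,d)$. For old blocks $e\nmid d$, extend the forms by $0$ at $r$. For blocks $e\mid d$ we have $[r]=[a]\in W_e(P)$, so the forms are already defined at $r$. Give $r$ the weight

$$\max\bigl(\{0\}\cup\{\beta:\chi_{e,\beta}(a)\ne0\text{ for some block }e\mid d\}\bigr).$$

Only finitely many blocks divide $d$, so this set is finite by (S2). Each of its nonzero members satisfies $\beta<\varphi(e)\le\varphi(d)$. Hence $\varphi(r)<\varphi(d)$. The choice of weight ensures (S1). By (3), this task does not raise the level.

All four tasks preserve (S1) and (S2). Call a chain of states *complete* if its union represents every prime of $D$, uses every generator of $M$ as a label, and has had every task (T1), (T3), (T4) that makes sense for it performed along the chain.

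**Proposition 2.** *If a complete chain exists, then $D$ has a Euclidean localization $R$ with $\rho(R)=\lambda$ and with a map $\iota$ as in Theorem A.*

*Proof.* Take the union of the chain, and let $R$ be obtained by inverting the primes of weight zero. It is a UFD whose primes are represented by those of positive weight, including all labelled primes. Task (T4) gives (U).

Let $e$ be a block of $R$. Then $R_{(e)}=D_{(e)}$. Since $P$ represents all primes of $D$, we have $W_e(P)=V_e$. Thus each $\chi_{e,\beta}$ defines a homomorphism on $G_e$, which is nonzero by (T3). The group $R^\times$ is generated by $D^\times$ and the primes of weight zero, so (S1) gives (L).

Now apply Lemma 1 and (T1). The labels define $\iota$. ∎

## 4. Existence of generic primes

### 4.1. Logarithmic derivatives

Let $p$ be a prime of $D=k[x,y]$. Put $\partial=p_y\partial_x-p_x\partial_y$, unless $p_x=p_y=0$, in which case put $\partial=\partial_x$. Then $\partial p=0$. By degrees, at least one of $\partial x,\partial y$ is not divisible by $p$.

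For $j\ge0$, the derivation $\partial$ preserves $p^{j+1}D_{(p)}$. So $b\mapsto\partial b/b$ induces an $\mathbb F$-linear map

$$\mathcal L:V_{p^{j+1}}\longrightarrow D_{(p)}/p^{j+1}D_{(p)},$$

and this map kills $D^\times=k^\times$.

### 4.2. Primes defined over a subfield

A prime of $k[x,y]$ is *defined over* a subfield $k'$ if it has an associate in $k'[x,y]$.

**Lemma 3.** *Suppose all members of $P\subset D=k[x,y]$ are defined over $k'$, and $t_0,t_1,t_2\in k$ are algebraically independent over $k'$. For any coprime $a,d\in\langle P\rangle$, there is a generic prime for $(P,a,d)$ defined over $k'(t_0,t_1,t_2)$.*

*Proof.* After rescaling, assume $P\subset k'[x,y]$. Put

$$r=a+d(t_0+t_1x+t_2y).$$

Embed the open set $\{d\ne0\}\subset\mathbb A^2$ in $\mathbb A^3$ by $(x,y,a/d)$. Its image is a smooth, geometrically irreducible, locally closed surface over $k'$, and $r=0$ is its generic plane section. By Bertini's theorem [J, Thm. 6.3], the generic hyperplane section of such a surface is smooth and geometrically irreducible. Thus $r$ is prime in $D[1/d]$. It is coprime to $d$, so it is prime in $D$.

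We use the following consequence of the linear independence of $1,t_0,t_1,t_2$ over $k'$. If an element of $k'[x,y]$ divides a linear combination of these four elements with coefficients in $k'[x,y]$, then it divides each coefficient. In particular, no $p\in P$ divides $r$, since it would divide both $a$ and $d$.

Suppose (2) fails at $p$, and write $j=j_p$. Then $\mathcal L([r])$ is an $\mathbb F$-linear combination of elements $\partial q/q$ with $q\in P\setminus\{p\}$. Write this combination as $g/s$, with $g,s\in k'[x,y]$ and $p\nmid s$.

The $k$-linear operator $\Lambda(b)=s\,\partial b-gb$ preserves $k'[x,y]$, and $p^{j+1}\mid\Lambda(r)$. Therefore $p^{j+1}$ divides $\Lambda(d)$, $\Lambda(xd)$ and $\Lambda(yd)$. It then divides

$$\Lambda(xd)-x\Lambda(d)=sd\,\partial x\quad\text{and}\quad\Lambda(yd)-y\Lambda(d)=sd\,\partial y .$$

The exponent of $p$ in $sd$ is $j$. So $p$ divides both $\partial x$ and $\partial y$, a contradiction. ∎

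### 4.3. Primes in arithmetic progressions

Over small fields we use Hilbert irreducibility instead. Compare its use by Bodin, Dèbes and Najib [BDN] to produce prime values in polynomial rings.

Call a UFD $D$ with fraction field $K$ *fibred* if it has a subring $A$, with fraction field $E$, such that:

1. $A$ is a UFD, and is either a polynomial ring $k[x]$ or an infinite finitely generated ring.
2. $D$ is finitely generated as an $A$-algebra and free as an $A$-module, and primes of $A$ remain prime in $D$.
3. $K/E(y)$ is finite and separable for some $y\in D$ transcendental over $E$.

Clearly $k[x,y]$ and $\mathbb Z[y]$ are fibred.

The rings $A$ in condition 1 are Hilbertian [FJ, §13.4]. That is, if $H(Z,T)\in E(Z)[T]$ is irreducible and separable and $0\ne g\in E[Z]$, then for some $t\in A$ we have $g(t)\ne0$ and $H(t,T)$ is defined and irreducible over $E$. By a linear substitution, $t$ can be chosen in any given progression $t_0+\Delta A$ with $\Delta\ne0$.

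**Lemma 4.** *If $D$ is fibred and $a,d\in D$ are coprime with $d\ne0$, then $a+dD$ contains a prime element.*

*Proof.* The $E$-derivations of $K$ form a one-dimensional space spanned by $\delta=\partial/\partial y$. Replacing $a$ by $a+dy$ if necessary, assume that $z=-a/d$ satisfies $\delta z\ne0$. Then $K$ has no nonzero $E(z)$-derivation, so $K/E(z)$ is finite and separable. In particular, $z$ is transcendental over $E$.

We first exclude prime factors coming from $A$. The elements $a,d$ are linearly independent over $E$. So their coordinates in an $A$-basis of $D$ have a nonzero $2\times2$ minor $\Delta$. If a prime of $A$ divides $a+td$ with $t\in A$, it divides $\Delta$.

Let $t_0$ be the product of the primes of $A$, up to associates, that divide $\Delta$ but not $a$. Each prime factor of $\Delta$ divides exactly one of $a$ and $t_0d$. Hence, for $t\in t_0+\Delta A$, no prime of $A$ divides $a+td$.

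Let $D'=(D\otimes_AE)[1/d]$. This localization of $D$ is a finitely generated $E[z]$-algebra, and $D'\otimes_{E[z]}E(z)=K$. Let $H(z,T)$ be the minimal polynomial of a primitive element of $K/E(z)$. Clearing finitely many denominators gives $0\ne g\in E[Z]$ such that

$$D'[1/g(z)]\cong E[Z,1/g][T]/(H),\qquad z\mapsto Z.$$

Choose $t\in t_0+\Delta A$ with $g(t)\ne0$ and $H(t,T)$ irreducible. Then $D'/(z-t)\cong E[T]/(H(t,T))$ is a field. So $r=a+td=-d(z-t)$ is prime in $D'$.

The primes of $D$ that become units in $D'$ are the primes of $A$ and the prime factors of $d$. None of them divides $r$. Hence $r$ is prime in $D$. ∎

**Lemma 5.** *A finitely generated domain $D_0$ of dimension at least $2$ has a fibred localization $D_0[1/s]$.*

*Proof.* We use three standard facts.

- The divisor class group of a normal finitely generated domain is finitely generated (Roquette; see [K]). Hence a finitely generated domain becomes a UFD after inverting one element: first make it regular, then kill finitely many prime divisors generating its class group.
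- A finitely generated algebra over a Noetherian domain becomes a free module after inverting one nonzero element of the base [EGA, 6.9.2].
- If its generic fibre is geometrically integral, then after another such inversion all its fibres are geometrically integral [EGA, 9.7.7].

Let $K=\operatorname{Frac}D_0$. Since the prime field is perfect, we can choose a separating transcendence basis $z_1,\dots,z_n$ of $K$ from among the generators of $D_0$. Here $n\ge1$, and $n\ge2$ in positive characteristic.

Put $y=z_n$. Let $E$ be the algebraic closure in $K$ of the field generated by $z_1,\dots,z_{n-1}$. Then $E$ is an infinite finitely generated field, $K/E(y)$ is finite and separable, and $K/E$ is regular.

Choose a finitely generated ring $A$ with fraction field $E$. Inverting one element of $D_0$ gives a UFD $D\supseteq A$. Its generic fibre over $A$ is geometrically integral because $K/E$ is regular. After inverting one element of $A$ in both rings, $A$ is a UFD, $D$ is free over $A$, and all fibres are integral.

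For a prime $p$ of $A$, the nonzero free $A/p$-module $D/pD$ embeds in the domain $D\otimes_A\operatorname{Frac}(A/p)$. So $p$ remains prime in $D$. ∎

### 4.4. Finite weighted sets

**Lemma 6.** *Suppose that either $D=k[x,y]$, or $D$ is a fibred finitely generated domain of dimension at least $2$ and $M$ is trivial. If $P$ is finite and $a,d\in\langle P\rangle$ are coprime, then there is a generic prime for $(P,a,d)$.*

*Proof.* For $p\in P$, put $j=j_p$ and

$$c_p=d\prod_{q\in P\setminus\{p\}}q .$$

Whenever (2) is needed at $p$, we find $h_p\in D$ such that $b_p=a+c_ph_p$ is coprime to $p$ and $[b_p]\notin W_{p^{j+1}}(P)$.

*Case $j=0$.* The domain $D/p$ is finitely generated over $\mathbb Z$ or $k$ and has positive dimension. The image of $c_p$ in it is nonzero. Its regular locus is open and dense, and its closed points are dense. So it has a nonzero maximal ideal $\mathfrak m$ that avoids $c_p$ and at which it is regular.

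Since $c_p$ is invertible modulo $\mathfrak m^2$, we can choose $h_p$ so that $b_p$ maps into $\mathfrak m\setminus\mathfrak m^2$. The order function of the regular local ring $(D/p)_{\mathfrak m}$ is a discrete valuation, and it induces a linear form on

$$V_p=\operatorname{Frac}(D/p)^\times\otimes\mathbb F .$$

This form vanishes on $W_p(P)$, because every $q\in P\setminus\{p\}$ divides $c_p$. It takes the value $1$ on $[b_p]$.

*Case $j\ge1$ and $D=k[x,y]$.* Here $p\nmid a$, so $g=c_p/(p^ja)$ is a unit of $D_{(p)}$. For $h\in D$ we have $a+c_ph=a(1+p^jgh)$. Since $\partial p=0$ and $2j\ge j+1$,

$$\mathcal L([a+c_ph])=\mathcal L([a])+p^j\partial(gh)\pmod{p^{j+1}}.\tag{4}$$

Consider the $k$-linear map $\Theta:D\to\operatorname{Frac}(D/p)$ given by $\Theta(h)=\partial(gh)\bmod p$. Choose $z\in\{x,y\}$ with $p\nmid\partial z$. Then

$$\Theta(zh)-z\Theta(h)=gh\,\partial z \pmod p.$$

The right side has infinite rank as a function of $h$, because $\dim_kD/p=\infty$. So $\Theta$ has infinite rank.

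On the other hand, $\mathcal L(W_{p^{j+1}}(P))$ lies in a finite-dimensional $k$-space, because $P$ is finite and $\mathcal L$ kills $k^\times$. By (4), some $h_p$ puts $\mathcal L([b_p])$ outside that space.

For any $p$ at which (2) is not needed, we have $p\mid d$; put $h_p=0$ and $b_p=a$. Now let

$$b=a+\sum_{p\in P}c_ph_p .$$

Then $b\equiv a\pmod d$, and $b\equiv b_p\pmod{p^{j_p+1}}$ for each $p\in P$. In particular, $b$ is coprime to $d^*=d\prod_{p\in P}p$. Lemma 4 gives a prime $r\equiv b\pmod{d^*}$, and this prime is generic. ∎

## 5. Proofs of Theorems A and B

**The countable construction.** Let $D$ be as in Lemma 6, and suppose $D$, $M$ and $\lambda$ are countable. A potential task is specified by an element of $\lambda$, $M$, $D\times\lambda$ or $D\times D$. List the potential tasks so that each appears infinitely often. Also list the primes of $D$.

Start with the empty state. At step $n$, perform the $n$th task if it makes sense for the current state. Then absorb the $n$th prime if it is not yet represented.

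Every $P$ that occurs is finite. So Lemma 6 supplies the generic primes, and the level is always bounded by some $\gamma<\lambda$, as absorption requires. The chain is complete, and Proposition 2 applies.

**Proof of Theorem A.** The countable construction handles countable $k$. Suppose $k$ is uncountable, so that its transcendence degree over the prime field is $\kappa$. Note that $|\lambda|\le\kappa$.

Well-order $I=\lambda\times\kappa$ lexicographically, comparing first coordinates first. Partition a transcendence basis of $k$ into triples $T_i$, for $i\in I$. Let $k_{<i}$ be the algebraic closure in $k$ of the field generated by the $T_{i'}$ with $i'<i$. Define $k_{\le i}$ similarly. List all potential tasks by the ordinals $\eta<\kappa$.

Start with the empty state and take unions at limits. We maintain the following invariant: before step $i=(\gamma,\eta)$, the state has level at most $\gamma$ and all its primes are defined over $k_{<i}$. Step $i$ has two parts.

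1. Perform the $\eta$th task if it makes sense and leaves the level at most $\gamma$. Lemma 3, applied to $k_{<i}$ and $T_i$, supplies a generic prime defined over $k_{\le i}$.
2. Absorb, with weight $\gamma$, representatives of all remaining primes of $k[x,y]$ defined over $k_{\le i}$.

This preserves the invariant. Every prime is eventually represented, since it has finitely many coefficients.

A task (T1), (T3) or (T4) that makes sense for the union makes sense from some step onward. A task (T2) makes sense until it is performed. Each task is attempted once for every $\gamma<\lambda$, and $\lambda$ is a limit ordinal. Tasks (T1)–(T3) add a prime of a fixed weight below $\lambda$, and (T4) never raises the level. So each of these tasks is eventually performed.

The chain is therefore complete, and Proposition 2 proves the theorem. ∎

**Proof of Theorem B.** The fraction field $K$ of $D_0$ is a localization of order type $1$. If $\dim D_0=0$, then $K$ is finite and all its subrings are fields.

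If $\dim D_0=1$, then $K$ is a global field. A subring $R$ with fraction field $K$ contains either $\mathbb Z$ or a polynomial ring in one variable over the finite prime field. By the Krull–Akizuki theorem, $R/aR$ has finite length over that ring for $a\ne0$, and so is finite. Samuel's result gives $\rho(R)\le\omega$ if $R$ is Euclidean. Hence $\rho(R)\in\{1,\omega\}$ by [CNT]. Localizing $D_0$ at a regular maximal ideal gives a discrete valuation ring, which has order type $\omega$.

If $\dim D_0\ge2$, take $D=D_0[1/s]$ from Lemma 5. It has the same dimension as $D_0$. The countable construction, with $M$ trivial, realizes every $\omega^\alpha$ with $1\le\alpha<\omega_1$. No further types occur, because order types are powers of $\omega$ and $K$ is countable. ∎

## 6. Algebraic numbers

Let $O_0$ be $\mathbb Z$ or $k_0[t]$. Work inside a fixed separable closure of its fraction field. Let $\lambda$ be countable and $M$ trivial.

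An *arithmetic ring* is obtained from the integral closure of $O_0$ in a finite separable extension by inverting one nonzero element. It is a Dedekind domain with finite residue fields, finite class group and finitely generated unit group.

We use two standard consequences of class field theory and Chebotarev's theorem. Let $O$ be an arithmetic ring with fraction field $K$.

**(C1)** Let $\mathfrak m\ne0$ be an ideal and $\mathfrak a$ a fractional ideal coprime to $\mathfrak m$. Infinitely many prime ideals have the form $c\mathfrak a$, where $c\in K^\times$ and $c\equiv1\pmod{\mathfrak m}$ locally at the primes dividing $\mathfrak m$. In particular, every invertible residue class modulo $\mathfrak m$ contains a prime element.

**(C2)** Let $n\ne\operatorname{char}K$ be a prime number. If $u\in O^\times$ is not an $n$th power, then it is not an $n$th power modulo infinitely many primes.

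Statement (C1) is Dirichlet's theorem for ray classes. For (C2), note that $X^n-u$ is irreducible and separable, so some element of its Galois group fixes no root.

A *stage* consists of an arithmetic PID $O$, a finite weighted set $P\subset O$ with positive weights, and finitely many *tests* $(p_i,\beta_i,\chi_i)$. We require:

- $p_i\in P$ and $0<\beta_i<\varphi(p_i)$;
- $\chi_i:(O/p_i)^\times\to\mathbb Z/\ell_i$ is a nonzero homomorphism, where the $\ell_i$ are distinct prime numbers;
- $\chi_i$ vanishes on $O^\times$ and on each $q\in P\setminus\{p_i\}$ of weight less than $\beta_i$.

An *extension* of a stage may enlarge $O$, $P$ and the family of tests. Old members of $P$ must remain nonassociated primes with the same weights. Each old character must be extended to the new residue field.

The first lemma kills a class group without losing the tests.

**Lemma 7.** *Let $B$ be an arithmetic ring and $\mathfrak m\ne0$ an ideal. Let $\chi_i:(B/\mathfrak m)^\times\to\mathbb Z/\ell_i$ be finitely many nonzero homomorphisms, with the $\ell_i$ distinct primes. Suppose there are $\mathbb Z/\ell_i$-valued homomorphisms $\psi_i$ on the group of fractional ideals coprime to $\mathfrak m$ such that $\psi_i(aB)=\chi_i(a)$ for all $a\in(\operatorname{Frac}B)^\times$ coprime to $\mathfrak m$.*

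*Then, for some nonzero $s\in B$ coprime to $\mathfrak m$, the ring $B[1/s]$ is a PID whose units are killed by every $\chi_i$.*

*Proof.* Since the $\ell_i$ are distinct primes, $(\chi_i)_i$ maps onto $\prod_i\mathbb Z/\ell_i$. So every ideal class contains a fractional ideal coprime to $\mathfrak m$ on which all $\psi_i$ vanish. By (C1), we may take this ideal to be prime.

Choose one such prime in each class, and let $s$ generate a positive power of their product. Then $B[1/s]$ is a PID. If $u$ is one of its units, then $uB$ is a product of integer powers of the chosen primes. Hence $\chi_i(u)=\psi_i(uB)=0$. ∎

The next lemma creates characters. Its use of auxiliary totally ramified primes is the classical device of genus theory.

**Lemma 8.** *Consider a stage, a member $p\in P$, and a prime number $n$ different from all $\ell_i$.*

*(a) There is an extension with ring $O'$, with no new members of $P$ and no new tests, such that $[O'/p:O/p]=n$.*

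*(b) If $n$ divides $|O/p|-1$, this extension can be chosen so that some nonzero homomorphism $\chi:(O'/p)^\times\to\mathbb Z/n$ vanishes on $O'^\times$ and on $P\setminus\{p\}$.*

*Proof.* In case (a), put $Q=\varnothing$.

In case (b), note that $n\ne\operatorname{char}O$, and choose a surjection $\eta:(O/p)^\times\to\mathbb Z/n$. The group $O^\times/O^{\times n}$ is finite. By (C2), there is a finite set $Q$ of maximal ideals, none containing a member of $P$, such that

$$O^\times/O^{\times n}\longrightarrow\prod_{\mathfrak q\in Q}(O/\mathfrak q)^\times/(O/\mathfrak q)^{\times n}$$

is injective. By linear algebra, there are homomorphisms $\eta_{\mathfrak q}:(O/\mathfrak q)^\times\to\mathbb Z/n$ with $\eta=\sum_{\mathfrak q}\eta_{\mathfrak q}$ on $O^\times$.

In both cases, the Chinese remainder theorem gives a monic polynomial of degree $n$ over $O$ that is irreducible modulo each member of $P$ and Eisenstein at each member of $Q$. It is irreducible and separable, because its reduction modulo $p$ is.

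Adjoin a root. Let $B$ be the integral closure of $O$ in the resulting field, and let $N$ denote the relative norm on elements and ideals. We have two facts.

- Each $q\in P$ is inert. So $N$ reduces to the norm of finite fields $(B/q)^\times\to(O/q)^\times$, which is surjective.
- Each $\mathfrak q\in Q$ is totally ramified. So $N(a)$ is an $n$th power modulo $\mathfrak q$ for every $a$ coprime to $\mathfrak q$.

Let $\mathfrak m\subseteq O$ be the product of the primes in $P$ and $Q$. Since $O$ is a PID and $\chi_i$ kills its units, the formula $\theta_i(aO)=\chi_i(a)$ defines a homomorphism on fractional ideals coprime to $\mathfrak m$. The character

$$\chi_i'=n^{-1}\chi_i\circ N$$

of $(B/p_i)^\times$ is nonzero. On principal ideals coprime to $\mathfrak m$ it is given by $n^{-1}\theta_i\circ N$.

In case (b), the formula

$$\theta(aO)=\eta(a)-\sum_{\mathfrak q\in Q}\eta_{\mathfrak q}(a)$$

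is also well defined. By the second fact, $\theta(N(aB))=\eta(N(a))$ for $a$ coprime to $\mathfrak m$. So the nonzero character $\chi=\eta\circ N$ of $(B/p)^\times$ is given on principal ideals by $\theta\circ N$.

View the $\chi_i'$, and $\chi$ in case (b), as characters modulo $\mathfrak mB$. Lemma 7 gives a PID $O'=B[1/s]$ whose units they all kill. As $s$ is coprime to $\mathfrak m$, the members of $P$ remain nonassociated primes, with the same residue fields as in $B$.

Finally, $N(a)=a^n$ for $a\in O$. Hence $\chi_i'$ extends $\chi_i$, and $\chi$ vanishes on $P\setminus\{p\}$. ∎

**Proof of Theorem C.** For $\alpha=0$, take the fraction field of $O_0$. Otherwise let $\lambda=\omega^\alpha$. Any stage can be extended in each of the following four ways.

*(i) Factor a given nonzero $a\in O$.* Add to $P$ representatives of the prime factors of $a$ not yet represented. Give them a positive weight below $\lambda$ that is at least every $\beta_i$.

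*(ii) Attain a given weight $0<\beta<\lambda$.* By (C1), choose a prime element congruent to $1$ modulo all members of $P$. All tests vanish on it, so it can be added with weight $\beta$.

*(iii) Supply a remainder for coprime $a,d\in\langle P\rangle$ with $d\ne1$.* By the Chinese remainder theorem and (C1), choose a prime element $r$ with

$$r\equiv a\pmod d,\qquad r\equiv1\pmod p\quad\text{for all }p\in P\text{ with }p\nmid d .$$

Every test with $p_i\nmid d$ vanishes on $r$. If no $p_i$ divides $d$, replace $O$ by $O[1/r]$. Otherwise add $r$ to $P$ with weight $\max\{\beta_i:p_i\mid d\}$. Either way the tests remain valid and $\varphi(r)<\varphi(d)$.

*(iv) Add a test for given $p\in P$ and $0<\beta<\varphi(p)$.* Put $z=|O/p|$. Choose a prime number $n$ larger than $z$ and all $\ell_i$. Let $\ell$ be a prime factor of $1+z+\dots+z^{n-1}$.

If $z\equiv1\pmod\ell$, then $\ell\mid n$, so $\ell=n>z$, which is impossible. Hence $z$ has order $n$ modulo $\ell$. It follows that $\ell>n$, so $\ell$ differs from every $\ell_i$.

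Apply Lemma 8(a) with $n$. The residue field at $p$ now has $z^n$ elements, so Lemma 8(b) applies with $\ell$. The resulting character $\chi$ gives a test $(p,\beta,\chi)$.

The separable closure and $\lambda$ are countable, so there are only countably many potential requests of types (i)–(iv). List them so that each appears infinitely often. Start with $O_0$, with no weighted primes and no tests. Carry out each request in turn if it makes sense at the current stage.

Let $R$ and $P$ be the unions of the resulting rings and weighted sets. Each $p\in P$ is prime in all sufficiently late rings, so $R/p$ is the union of their residue fields at $p$. Thus $p$ is prime in $R$ and $G_p=(R/p)^\times$. Distinct members of $P$ remain nonassociated. By (i), every nonzero element of $R$ is a unit times a product of members of $P$. So $R$ is a UFD, and $P$ represents its primes.

Operation (iii) gives (U). Each test created by (iv) extends compatibly through all later stages to a nonzero character of $G_p$. Every unit of $R$ is a unit at some stage, and every member of $P$ appears at some stage. So these characters give (L). By (ii) and Lemma 1, $R$ is Euclidean with $\rho(R)=\lambda$.

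Finally, each ring in the chain is a localization of the integral closure of $O_0$ in its fraction field. The same therefore holds for $R$. ∎

**Proof of Corollary D.** Necessity follows from $\alpha\le\omega^\alpha$ and $|\rho(R)|\le|R|$. For sufficiency, use Theorem C if $\Omega$ is countable. If $\Omega$ is uncountable, it contains a rational function field $k(x,y)$ with $|k|=|\Omega|$, and Theorem A applies. The case $\alpha=0$ is given by $\Omega$ itself. ∎

## References

[BDN] A. Bodin, P. Dèbes, S. Najib, *The Schinzel hypothesis for polynomials*, arXiv:1902.08155.

[C] P. L. Clark, *A note on Euclidean order types*, arXiv:1208.0977.

[CNT] C. J. Conidis, P. P. Nielsen, V. Tombs, *Transfinitely valued Euclidean domains have arbitrary indecomposable order type*, arXiv:1703.02631.

[DN] C. J. Dastrup, P. P. Nielsen, *Euclidean domains with no multiplicative norms*, arXiv:2501.05573.

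[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS 24 (1965) and 28 (1966).

[FJ] M. D. Fried, M. Jarden, *Field Arithmetic*, 3rd ed., Springer, 2008.

[H] J.-J. Hiblot, *Des anneaux euclidiens dont le plus petit algorithme n'est pas à valeurs finies*, C. R. Acad. Sci. Paris 281 (1975); correction, 284 (1977).

[J] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Birkhäuser, 1983.

[K] B. Kahn, *Sur le groupe des classes d'un schéma arithmétique*, Bull. Soc. Math. France 134 (2006), 395–415.

[L] H. W. Lenstra, Jr., *Lectures on Euclidean rings*, Bielefeld, 1974.

[M] T. Motzkin, *The Euclidean algorithm*, Bull. Amer. Math. Soc. 55 (1949), 1142–1146.

[N] M. Nagata, *On Euclid algorithm*, in *C. P. Ramanujam—A Tribute*, Springer, 1978.

[S] P. Samuel, *About Euclidean rings*, J. Algebra 19 (1971), 282–301.
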